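# Min-UnCut on Circulant Graphs: Characters Are Not Enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** On an Abelian Cayley graph, the natural candidates for a good cut are obtained by pulling back an arc of the circle along a character. We show that these cuts do not approximate Min-UnCut within any constant factor, even on circulant graphs. We construct circulant graphs of degree $d$ on $N$ vertices in which every such cut leaves $\Omega(\sqrt{\log d})=\Omega(\sqrt{\log\log N})$ times more edges uncut than a maximum cut. The loss is always $O(\log d)$.

## 1 Introduction

*Min-UnCut* asks for a partition of the vertices of a graph into two sides that leaves as few edges as possible uncut. It is the version of Max-Cut suited to nearly bipartite graphs, and it is the signed relative of Sparsest Cut. Both problems have $O(\sqrt{\log N})$-approximations on $N$-vertex graphs [ARV09, ACMM05]. A recent preprint shows that every constant factor is NP-hard for Min-UnCut [Ope26].

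Cayley graphs of Abelian groups are believed to be easier. The following question of Trevisan [Tre21] was stated as a conjecture by d'Orsi, Jones, Ruotolo, Vadhan and Zhang [DJRVZ25].

**Conjecture 1.1.** *Sparsest Cut has a polynomial-time constant-factor approximation on Abelian Cayley graphs.*

These graphs come with an obvious algorithm for either problem. The eigenvectors are the characters of the group, and there are only $N$ of them. Each one maps the vertices to a circle, and each arc of the circle defines a cut, which we call a *character cut*. The algorithm tries them all.

This works well in the cases that have been analyzed. Over $\mathbb Z_2^k$, some character cut is a maximum cut [BGRS12]. For circulant graphs with the two steps $1$ and $r$, Poljak and Turzík [PT92] proved that there is always a maximum cut of a regular, evenly spaced form. For Sparsest Cut, cuts defined by one character are optimal when the group has exponent at most four [Sta26], and they lose a factor $O(p)$ over $\mathbb Z_p^k$ [DJRVZ25]. In statistical physics the same cuts are called digitized plane waves, and serve as candidate ground states of translation-invariant Ising models [Nus01].

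**Question 1.2.** *Is the best character cut within a universal constant factor of the optimum on every Abelian Cayley graph?*

We answer this question for Min-UnCut, and the answer is no. We are not aware of an earlier unbounded gap between character cuts and optimal cuts for either problem. The Sparsest Cut case of the question, and Conjecture 1.1, are not resolved here. Section 5 explains why our construction does not reach them.

### 1.1 Our results

Write $\mathrm{opt}(G)$ for the fraction of edges left uncut by a maximum cut. Write $\mathrm{char}(G)$ for the fraction left uncut by the best character cut.

**Theorem (Main).** *There are circulant graphs $G$ of arbitrarily large degree $d$, on $N\le 2^{O(d\log d)}$ vertices, with $\mathrm{opt}(G)>0$ and*
$$\mathrm{char}(G)\ \ge\ \Omega\big(\sqrt{\log d}\,\big)\cdot \mathrm{opt}(G).$$

**Comparison with the upper bound.** A routine Fourier argument gives $\mathrm{char}(G)\le O(\log d)\cdot\mathrm{opt}(G)$ on every Abelian Cayley graph. So the worst-case loss lies between $\sqrt{\log d}$ and $\log d$.

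**Unoriented hypersurfaces.** Our graphs are the 1-skeleta of cubulated flat tori, and the uncut edges of a cut are dual to a hypersurface modulo 2. Hastings [Has17] raised the problem of comparing unoriented cycles with flat ones in such tori, because it governs the distance of high-dimensional toric codes. His conjecture concerns the middle dimension and the smallest nontrivial class. Our theorem concerns codimension one and a prescribed class. In that setting, the best unoriented representative can be smaller than every oriented one by a factor $\Omega(\sqrt{\log n})$, where $n$ is the dimension.

**Our techniques.** A Cayley graph with $n$ generators is a quotient of the grid $\mathbb Z^n$ by a lattice $\Lambda$. We look for a lattice with two properties.

First, the translates of a box of side $w$ by $\Lambda$ should overlap only slightly. We can then cover the graph by random copies of the box and color each copy like a checkerboard. Only an $O(1/w)$ fraction of the edges remains uncut. This use of random translates goes back to work on parallel repetition and foams [Hol09, Raz11, KORW08].

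Second, every linear function that reproduces the parity of the vectors of $\Lambda$ should have average slope much larger than $1/w$. This makes every character cut expensive.

We obtain both properties from the Haar system on the $n$ coordinates, placing a lattice built from a random code on each of its $\log n$ levels. The levels have geometrically increasing dimensions, so one box serves all of them at once. A linear function must pay on each level separately. Burkholder's inequality for the martingale square function turns these payments into a factor $\sqrt{\log n}$. Finally, a small perturbation of the lattice makes the quotient group cyclic.

### 1.2 Organization

Section 2 contains definitions. Section 3 gives the construction and proves the main theorem, apart from the perturbation step, which is in Section 4. Section 5 contains consequences, the upper bound, and the questions that remain.

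## 2 Preliminaries

### 2.1 Notations

For $t\in\mathbb R/\mathbb Z$, let $\|t\|$ be its distance to $0$. The $\ell_1$ norm is written $\|\cdot\|_1$. For $u\in\mathbb Z^n$, let $\mathrm{par}(u)\in\mathbb Z_2$ be the parity of the sum of its coordinates.

All lattices have full rank. The dual of $\Lambda$ is
$$\Lambda^*=\{y:\langle v,y\rangle\in\mathbb Z\text{ for all }v\in\Lambda\}.$$

### 2.2 Cayley graphs and character cuts

**Definition 2.1 (Min-UnCut on a Cayley graph).** Let $\Gamma$ be a finite Abelian group and $s_1,\dots,s_n\in\Gamma$. The graph $G=\mathrm{Cay}(\Gamma;s_1,\dots,s_n)$ has an edge $\{x,x+s_i\}$ for each $x\in\Gamma$ and $i\in[n]$, so its degree is $d=2n$. It is *circulant* if $\Gamma$ is cyclic. The *value* of a cut $f:\Gamma\to\{\pm1\}$ is $\Pr_{x,i}[f(x)=f(x+s_i)]$. The minimum value is $\mathrm{opt}(G)$.

**Definition 2.2 (Character cut).** A *character* is a homomorphism $\chi:\Gamma\to\mathbb R/\mathbb Z$. A cut $f$ is a *character cut* if $f^{-1}(1)=\chi^{-1}(J)$ for a character $\chi$ and an arc $J$. The minimum value of a character cut is $\mathrm{char}(G)$.

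**Fact 2.3.** $\displaystyle \mathrm{char}(G)=\min_\chi\ \frac2n\sum_{i=1}^n\big\|\chi(s_i)-\tfrac12\big\|.$

*Proof.* For uniform $x$, the point $\chi(x)$ is uniform on a finite subgroup of the circle, and an arc meets this subgroup in consecutive points. So an arc separates $\chi(x)$ from $\chi(x)+\chi(s_i)$ with probability at most
$$2\|\chi(s_i)\|=1-2\|\chi(s_i)-\tfrac12\|.$$
A uniformly rotated half circle attains this bound in expectation, for all $i$ at once. ∎

### 2.3 Gap lattices

**Definition 2.4 (Gap lattice).** Let $\Lambda\subset\mathbb R^n$ be a lattice and $\sigma:\Lambda\to\mathbb Z_2$ a homomorphism. A vector $\eta\in\mathbb R^n$ *represents* $\sigma$ if, for every $v\in\Lambda$, the number $2\langle v,\eta\rangle$ is an integer of parity $\sigma(v)$.

For $w,A>0$, the pair $(\Lambda,\sigma)$ is a *$(w,A)$-gap lattice* if the following hold.

- **(P)** $\displaystyle\sum_{v\in\Lambda\setminus\{0\}}e^{-\|v\|_1/w}\le\frac12$.
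- **(D)** Every $\eta$ that represents $\sigma$ has $\|\eta\|_1\ge An/w$.

We will use the weak-type inequality for the square function.

**Theorem 2.5 (Burkholder [Bur73, Theorem 3.1]).** *Let $X_1,\dots,X_L$ be a real martingale, and let $S=\big(\sum_{j=1}^{L-1}(X_{j+1}-X_j)^2\big)^{1/2}$. Then $\Pr[S>t]\le 3\,\mathbb E|X_L|/t$ for every $t>0$.*

## 3 Main Theorem

Set $c_0=10^{-8}$. We have not tried to optimize constants.

**Theorem 3.1 (Main).** *Let $n=2^L$ with $L\ge2$. There are a simple circulant graph $G$ of degree $2n$, on at most $(12n^7)^n$ vertices, and a number $\varepsilon=\Theta(n^{-5})$ such that*
$$0<\mathrm{opt}(G)\le\varepsilon\qquad\text{and}\qquad \mathrm{char}(G)\ge c_0\sqrt L\cdot\varepsilon .$$

Here $L=\Theta(\log d)=\Theta(\log(1/\varepsilon))$ and $L=\Omega(\log\log N)$. Throughout, $p$ is a prime with $n^4\le p\le 2n^4$. The theorem rests on three lemmas.

**Lemma 3.2 (Main Lemma).** *There is a $(w,A)$-gap lattice $(\Lambda,\sigma)$ with $w=\sqrt p/640$ and $A=10^{-6}\sqrt{L-1}$, such that $p\mathbb Z^n\subseteq\Lambda\subseteq\frac1n\mathbb Z^n$.*

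**Lemma 3.3 (Cyclic Perturbation).** *Let $(\Lambda,\sigma)$ be a $(w,A)$-gap lattice with $p\mathbb Z^n\subseteq\Lambda\subseteq\frac1n\mathbb Z^n$. There is a lattice $\Lambda'\subseteq\mathbb Z^n$ such that $(\Lambda',\mathrm{par})$ is a $(2n^3w,\,A/4)$-gap lattice, and $\mathbb Z^n/\Lambda'$ is cyclic of order at most $(6n^3p)^n$.*

**Lemma 3.4 (From Lattices to Graphs).** *Let $\Lambda\subseteq\mathbb Z^n$, and suppose that $(\Lambda,\mathrm{par})$ is a $(w,A)$-gap lattice with $w\ge2$. Then $G=\mathrm{Cay}(\mathbb Z^n/\Lambda;e_1,\dots,e_n)$ is simple, and*
$$0<\mathrm{opt}(G)\le 8/w,\qquad \mathrm{char}(G)\ge 2A/w.$$

*Proof of Theorem 3.1.* Apply Lemma 3.2 and then Lemma 3.3. The result is a $(w',A/4)$-gap lattice $(\Lambda',\mathrm{par})$ with $w'=n^3\sqrt p/320\ge2$. Its quotient is cyclic of order at most $(12n^7)^n$.

Put $\varepsilon=8/w'=\Theta(n^{-5})$. Lemma 3.4 gives a simple circulant graph with $0<\mathrm{opt}(G)\le\varepsilon$ and
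$$\mathrm{char}(G)\ge \frac{A}{2w'}=\frac{A}{16}\,\varepsilon\ge c_0\sqrt L\,\varepsilon.\qquad∎$$

We prove Lemmas 3.2 and 3.4 in this section, and Lemma 3.3 in the next.

### 3.1 Proof of Lemma 3.2

The building block is a lattice obtained from a random linear code. This is the standard Construction A, which is also used in [Has17]. We need both the lattice and its dual to avoid a ball of the quasi-norm $\ell_{1/2}$.

**Lemma 3.5.** *For every even $m$ with $2\le m\le n$, there is a lattice $\Delta$ with $p\mathbb Z^m\subseteq\Delta\subseteq\mathbb Z^m$ such that every nonzero $z\in\Delta\cup p\Delta^*$ satisfies*
$$\frac1m\sum_{t=1}^m|z_t|^{1/2}\ \ge\ \frac{p^{1/4}}8 .$$
*In particular, with $w=\sqrt p/640$, every nonzero $a\in\Delta$ has $\|a\|_1\ge10wm$.*

*Proof.* Choose a uniformly random subspace $C\subseteq\mathbb F_p^m$ of dimension $m/2$, and let $\Delta=\{z\in\mathbb Z^m: z\bmod p\in C\}$. Then $p\Delta^*=\{z\in\mathbb Z^m:z\bmod p\in C^\perp\}$, and $C^\perp$ has the same distribution as $C$.

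Put $u=p^{1/4}/8$, and call $z\in\mathbb Z^m$ *short* if $\sum_t|z_t|^{1/2}\le um$. A nonzero vector of $p\mathbb Z^m$ is not short, because $\sqrt p\ge np^{1/4}>um$. Since $\int_0^\infty e^{-\sqrt t/u}\,dt=2u^2$, the number of short vectors is at most
$$e^m\Big(\sum_{k\in\mathbb Z}e^{-\sqrt{|k|}/u}\Big)^m\le e^m(1+4u^2)^m=e^m\Big(1+\frac{\sqrt p}{16}\Big)^m .$$

A fixed nonzero vector of $\mathbb F_p^m$ lies in $C$ with probability at most $p^{-m/2}$, and $\sqrt p\ge16$. So the expected number of nonzero short vectors in $\Delta\cup p\Delta^*$ is at most $2(e/8)^m<1$. Some choice of $C$ therefore has none.

The last assertion follows from Cauchy–Schwarz:
$$\|a\|_1\ge\frac1m\Big(\sum_t|a_t|^{1/2}\Big)^2\ge \frac{m\sqrt p}{64}=10wm.\qquad∎$$

We now define the lattice. For $1\le j\le L$, let $\mathcal D_j$ be the partition of $[n]$ into $2^j$ intervals of equal length. For $I\in\mathcal D_j$ with $j<L$, the Haar vector $h_I\in\mathbb R^n$ equals $1$ on the left half of $I$, equals $-1$ on the right half, and vanishes elsewhere. Define linear maps on $\mathbb R^n$ by
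$$W_0v=\big(\langle v,\mathbf 1_I\rangle\big)_{I\in\mathcal D_1},\qquad W_jv=\big(\langle v,h_I\rangle\big)_{I\in\mathcal D_j}\quad(1\le j\le L-1).$$
Their ranges have dimensions $m_0=2$ and $m_j=2^j$, which sum to $n$.

The $n$ vectors appearing in these maps are pairwise orthogonal. Hence $v$ is determined by $W_0v,\dots,W_{L-1}v$, and these can be prescribed freely. Within one level the vectors have disjoint supports, so
$$\|W_jv\|_1\le\|v\|_1\qquad\text{for every }j.\tag{1}$$

Let $\Delta_j\subseteq\mathbb Z^{m_j}$ be given by Lemma 3.5. For $j\ge1$, fix any nonzero homomorphism $\sigma_j:\Delta_j\to\mathbb Z_2$. Set
$$\Lambda=\{v\in\mathbb R^n:\ W_jv\in\Delta_j\text{ for all }0\le j\le L-1\},\qquad \sigma(v)=\sum_{j=1}^{L-1}\sigma_j(W_jv).$$

Each $W_j$ has integer entries, so $p\mathbb Z^n\subseteq\Lambda$. Each vector of $\Lambda$ is an integer combination of vectors $\mathbf 1_I/|I|$ and $h_I/|I|$, so $\Lambda\subseteq\frac1n\mathbb Z^n$. The next two lemmas complete the proof of Lemma 3.2.

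**Lemma 3.6.** *The lattice $\Lambda$ satisfies (P) with $w=\sqrt p/640$.*

**Lemma 3.7.** *Every $\eta$ that represents $\sigma$ has $\|\eta\|_1\ge \dfrac{n\sqrt{L-1}}{1536\sqrt p}$.*

Since $1536\cdot640<10^6$, Lemma 3.7 gives (D) with $A=10^{-6}\sqrt{L-1}$.

### 3.2 Proof of Lemma 3.6

For nonzero $v\in\Lambda$, let $J$ be the largest index with $W_Jv\ne0$. By (1) and Lemma 3.5, $\|v\|_1\ge10wm_J$. So there is an integer $r\ge1$ with
$$10wm_J\,r\le\|v\|_1<10wm_J\,(r+1).$$
We count the vectors with a given pair $(J,r)$.

Distinct points of $\Delta_j$ are at $\ell_1$ distance at least $10wm_j$. By comparing volumes, at most $(1+T/(5wm_j))^{m_j}$ of them have norm at most $T$. By (1), we may apply this to each $W_jv$ with $T=10wm_J(r+1)$. The number of vectors with the pair $(J,r)$ is therefore at most
$$\prod_{j=0}^{J}\Big(3(r+1)\frac{m_J}{m_j}\Big)^{m_j}.$$

The dimensions grow geometrically, and
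$$\sum_{j\le J}m_j\le2m_J,\qquad \sum_{j\le J}m_j\log_2\frac{m_J}{m_j}\le3m_J .$$
For the second bound, the terms with $j\ge1$ contribute at most $m_J\sum_{k\ge0}k2^{-k}=2m_J$, and the term $j=0$ contributes at most $m_J$. The count is thus at most
$$\big(72(r+1)^2\big)^{m_J}\le288^{\,rm_J}.$$

Each of these vectors contributes at most $e^{-10rm_J}$ to the sum in (P). Put $\theta=288e^{-10}<1/50$. Since $m_J\ge J+1$,
$$\sum_{v\ne0}e^{-\|v\|_1/w}\le\sum_{J\ge0}\sum_{r\ge1}\theta^{\,r(J+1)}\le2\sum_{J\ge0}\theta^{J+1}<\frac12.\qquad∎$$

### 3.3 Proof of Lemma 3.7

Suppose that $\eta$ represents $\sigma$. View $\eta$ as a random variable on $[n]$ with the uniform measure, so that $\mathbb E|\eta|=\|\eta\|_1/n$. Let $X_j$ be its conditional expectation given $\mathcal D_j$. Then $X_1,\dots,X_L=\eta$ is a martingale, with differences
$$d_j=X_{j+1}-X_j=\sum_{I\in\mathcal D_j}y_Ih_I,\qquad y_I=\frac{\langle\eta,h_I\rangle}{|I|}.$$

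We first show that every difference is large. Fix $1\le j\le L-1$ and write $y=(y_I)_{I\in\mathcal D_j}$. For $a\in\Delta_j$, consider
$$v=\sum_{I\in\mathcal D_j}a_I\,\frac{h_I}{|I|}.$$
By orthogonality, $W_jv=a$ and $W_kv=0$ for $k\ne j$. Hence $v\in\Lambda$ and $\sigma(v)=\sigma_j(a)$. It follows that $2\langle a,y\rangle=2\langle v,\eta\rangle$ is an integer of parity $\sigma_j(a)$.

This holds for every $a\in\Delta_j$, so $2y\in\Delta_j^*$. Moreover $y\neq0$, because $\sigma_j$ is nonzero. Lemma 3.5, applied to $z=2py$, gives
$$\mathbb E|d_j|^{1/2}=\frac1{m_j}\sum_{I\in\mathcal D_j}|y_I|^{1/2}\ \ge\ (128\sqrt p\,)^{-1/2}.$$

Let $S=(\sum_{j=1}^{L-1}d_j^2)^{1/2}$. The power mean inequality gives, at every point of $[n]$,
$$\frac1{L-1}\sum_{j=1}^{L-1}|d_j|^{1/2}\le\Big(\frac{S^2}{L-1}\Big)^{1/4}.$$
Taking expectations,
$$\mathbb E\,S^{1/2}\ge(L-1)^{1/4}(128\sqrt p\,)^{-1/2}.$$

In the other direction, Theorem 2.5 gives
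$$\mathbb E\,S^{1/2}=\int_0^\infty\Pr[S>t^2]\,dt\le\int_0^\infty\min\Big(1,\frac{3\,\mathbb E|\eta|}{t^2}\Big)dt=2\sqrt{3\,\mathbb E|\eta|}.$$
Combining the two bounds and squaring yields $12\,\mathbb E|\eta|\ge\sqrt{L-1}/(128\sqrt p)$, which is the claim. ∎

### 3.4 Proof of Lemma 3.4

Let $\Gamma=\mathbb Z^n/\Lambda$, let $\pi:\mathbb Z^n\to\Gamma$ be the quotient map, and let $s_i=\pi(e_i)$.

Since $v$ and $-v$ both appear in (P), every nonzero $v\in\Lambda$ has $\|v\|_1\ge w\ln4>2$. Hence $G$ is simple. By (D), the zero vector does not represent $\mathrm{par}$, so $\Lambda$ contains a vector of odd parity. That vector gives a closed walk of odd length, and therefore $\mathrm{opt}(G)>0$.

**Character cuts.** Given a character $\chi$, choose $\eta_i\in[-\frac12,\frac12]$ congruent to $\chi(s_i)-\frac12$ modulo $1$. For $v\in\Lambda$ we have $\sum_iv_i\chi(s_i)=0$, so
$$\langle v,\eta\rangle\equiv-\tfrac12\sum_iv_i\pmod1.$$
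Thus $\eta$ represents $\mathrm{par}$. Fact 2.3 and (D) give $\mathrm{char}(G)\ge2A/w$.

**A partial cut from one box.** Let $b=\lfloor w\rfloor\ge w/2$ and $B=\{0,\dots,b-1\}^n$. Define $g:\Gamma\to\mathbb Z$ by
$$g(z)=\sum_{u\in B:\ \pi(u)=z}(-1)^{\mathrm{par}(u)}.$$
For $v\in\mathbb Z^n$,
$$\frac{|B\cap(B-v)|}{|B|}=\prod_{i}\max\Big(0,1-\frac{|v_i|}b\Big)\le e^{-\|v\|_1/w}.$$
By (P), at most half of the points of $B$ share their image under $\pi$ with another point of $B$. So $g$ is nonzero on at least $|B|/2$ vertices.

Translation by $e_i$ reverses parity, so
$$g(z)+g(z+s_i)=\sum_{u:\ \pi(u)=z}(-1)^{\mathrm{par}(u)}\big(\mathbf 1_B(u)-\mathbf 1_{B-e_i}(u)\big).$$
The sets $B$ and $B-e_i$ differ in $2|B|/b$ points. Hence $g(z)+g(z+s_i)\ne0$ for at most $2|B|/b$ vertices $z$.

**A full cut from random boxes.** Choose $y_1,y_2,\dots\in\Gamma$ independently and uniformly. Let $f(x)$ be the sign of $g(x+y_t)$, where $t$ is the first index at which this number is nonzero. Almost surely this defines $f$ everywhere.

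Fix an edge $\{x,x+s_i\}$. Let $t$ be the first index at which one of its endpoints receives a sign. Then $z=x+y_t$ is uniform on the set
$$\{z:\ g(z)\ne0\text{ or }g(z+s_i)\ne0\},$$
which has at least $|B|/2$ elements. If $g(z)+g(z+s_i)=0$, both endpoints receive their signs at step $t$, and the signs are opposite. So the edge is uncut with probability at most
$$\frac{2|B|/b}{|B|/2}=\frac4b\le\frac8w .$$
Some outcome $f$ therefore has value at most $8/w$. ∎

## 4 Proof of Lemma 3.3

Approximating a lattice by one with a cyclic quotient is an idea of Paz and Schnorr [PS87]. We give a version that also controls parities and keeps the perturbation small. Lattice vectors are rows and dual vectors are columns.

Put $Q=np$ and $\Lambda_1=n\Lambda$. Then $Q\mathbb Z^n\subseteq\Lambda_1\subseteq\mathbb Z^n$, and by duality $Q\mathbb Z^n\subseteq Q\Lambda_1^*\subseteq\mathbb Z^n$. The Hermite normal form gives a lower triangular matrix $P$ whose columns are a basis of $Q\Lambda_1^*$, with $1\le P_{ii}\le Q$ and $0\le P_{ij}<P_{ii}$ for $j<i$.

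Let $H=QP^{-1}$. Its rows $H_1,\dots,H_n$ form a basis of $\Lambda_1$, so $H$ is a lower triangular integer matrix. Its diagonal entries are at most $Q$, and all entries of $H^{-1}=P/Q$ lie in $[0,1]$.

Set $q=4n^2$. Let $\Lambda'$ be the lattice spanned by the rows
$$M_i=qH_i+e_{i+1}+\tau_ie_1\qquad(1\le i\le n),$$
where $e_{n+1}=0$, and $\tau_i\in\{0,1\}$ is chosen so that $\mathrm{par}(M_i)=\sigma(H_i/n)$.

In matrix form, $M=qH+E=qHT$ with $T=I+H^{-1}E/q$. Each row of $E$ has $\ell_1$ norm at most $2$. So the absolute values of all entries of $T-I$ sum to at most $2n^2/q=1/2$. Consequently $T$ is invertible, and
$$\|vT\|_1\ge\tfrac12\|v\|_1,\qquad\|T\eta\|_1\le2\|\eta\|_1,\qquad|\det T|\le(3/2)^n.\tag{2}$$

**The quotient is cyclic.** For $i<n$, the row $M_i$ has the entry $1$ in position $i+1$ and zeros after it. So, modulo $\Lambda'$, the vector $e_{i+1}$ is an integer combination of $e_1,\dots,e_i$. By induction, $e_1$ generates $\mathbb Z^n/\Lambda'$. The order of the group is
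$$|\det M|\le(3qQ/2)^n=(6n^3p)^n.$$

**The gap survives.** The map $\varphi(v)=qn\,vT$ sends $H_i/n$ to $M_i$. It is therefore an isomorphism from $\Lambda$ to $\Lambda'$, and $\mathrm{par}(\varphi(v))=\sigma(v)$ for all $v\in\Lambda$.

By (2), $\|\varphi(v)\|_1\ge2n^3\|v\|_1$. This gives (P) for $\Lambda'$ with $w'=2n^3w$.

Now suppose that $\eta'$ represents $\mathrm{par}$ on $\Lambda'$, and put $\eta=qn\,T\eta'$. Then $\langle v,\eta\rangle=\langle\varphi(v),\eta'\rangle$, so $\eta$ represents $\sigma$. By (2) and (D),
$$\|\eta'\|_1\ge\frac{\|\eta\|_1}{8n^3}\ge\frac{An}{8n^3w}=\frac A4\cdot\frac n{w'}.\qquad∎$$

## 5 Towards the True Power of Character Cuts

We first record three consequences. Let $G$ and $\varepsilon$ be as in Theorem 3.1, and write $G=\mathrm{Cay}(\mathbb Z^n/\Lambda';s_1,\dots,s_n)$. The proof of the theorem shows that
$$\frac2n\|\eta\|_1\ge c_0\sqrt L\,\varepsilon\quad\text{whenever $\eta$ represents }\mathrm{par}\text{ on }\Lambda'.\tag{3}$$

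The gap does not require $\varepsilon$ to tend to zero with the size of the graph. To see this we use Cartesian products, which Agarwal, Kindler, Kolla and Trevisan [AKKT14] used to preserve gaps on the hypercube.

**Corollary 5.1.** *For every $C$ there are $\varepsilon>0$ and arbitrarily large Abelian Cayley graphs with $\mathrm{opt}\le\varepsilon$ and $\mathrm{char}\ge C\varepsilon$.*

*Proof.* Take $L$ large and consider the Cartesian powers of $G$. If $f$ is an optimal cut of $G$, the cut $f(x_1)\cdots f(x_k)$ of the $k$-th power has the same value. A character of the power is a $k$-tuple of characters, so Fact 2.3 shows that $\mathrm{char}$ is unchanged. ∎

Next, view $G$ as the 1-skeleton of the cubulated torus $\mathbb R^n/\Lambda'$. The uncut edges of any cut form a cocycle modulo 2, whose value on a closed walk with displacement $v$ is $\mathrm{par}(v)$. So this cohomology class has a representative supported on at most an $\varepsilon$ fraction of the edges.

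**Corollary 5.2.** *Every integer 1-cocycle $\omega$ that reduces modulo 2 to this class has $\mathbb E_{x,i}\,|\omega(x,x+s_i)|\ge c_0\sqrt L\,\varepsilon$.*

*Proof.* On $\mathbb Z^n$, the lift of $\omega$ is the gradient of an integer function $\Phi$. For $v\in\Lambda'$, the difference $\Phi(u+v)-\Phi(u)$ does not depend on $u$ and has parity $\mathrm{par}(v)$. Averaging over $u$ modulo $\Lambda'$ shows that it equals $2\langle v,\eta\rangle$, where $\eta_i=\frac12\mathbb E_x\,\omega(x,x+s_i)$. Now apply (3). ∎

The third consequence concerns Sparsest Cut. A natural attack on Conjecture 1.1 is to show that some character in the Fourier support of a sparse cut defines a comparably sparse cut. For a given sparse cut, this can fail for every character in the support.

**Corollary 5.3.** *There is an Abelian Cayley graph with generators $e_1,\dots,e_n$ and a bisection $F$ that cuts at most an $\varepsilon$ fraction of the edges, such that every character $\chi$ with $\widehat F(\chi)\ne0$ has*
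$$\frac2n\sum_i\|\chi(e_i)\|\ge c_0\sqrt L\,\varepsilon.$$

The left side is the expected fraction of edges cut by a random half circle of $\chi$.

*Proof.* Let $\Lambda^0$ be the kernel of $\mathrm{par}$ in $\Lambda'$, and let $f$ be an optimal cut of $G$. On $\mathbb Z^n/\Lambda^0$, define $F(u)=(-1)^{\mathrm{par}(u)}f(u\bmod\Lambda')$. Then $F$ cuts exactly the lifts of the edges that $f$ leaves uncut.

For $v\in\Lambda'\setminus\Lambda^0$ we have $F(u+v)=-F(u)$. So $F$ is balanced, and every $\chi$ in its Fourier support has $\chi(v)=\frac12$. The vector $\eta$ with $\eta_i\equiv\chi(e_i)$ and $|\eta_i|\le\frac12$ therefore represents $\mathrm{par}$, and (3) applies. ∎

We now give the upper bound, which shows that Theorem 3.1 is within a square of the truth. The argument is standard. It is close in spirit to the logarithmic bound of Austin, Naor and Valette [ANV10] for groups of bounded exponent.

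**Proposition 5.4.** *Every Abelian Cayley graph with $n$ generators has $\mathrm{char}(G)\le O(\log 2n)\cdot\mathrm{opt}(G)$.*

*Proof.* Let $f$ be an optimal cut, and put $\psi_i=\Pr_x[f(x)=f(x+s_i)]$. The average of the $\psi_i$ is $\psi=\mathrm{opt}(G)$. Sample $\chi$ with probability $|\widehat f(\chi)|^2$, and let $u_i=\|\chi(s_i)-\frac12\|$. By Parseval's identity and a union bound along a path,
$$\mathbb E\sin^2(\pi ku_i)=\Pr_x\big[f(x)\ne(-1)^kf(x+ks_i)\big]\le k\psi_i .$$

Let $0<t\le\frac12$ and $K=\lceil1/t\rceil$. If $t\le u\le\frac12$, then
$$\Big|\sum_{k=1}^K\cos(2\pi ku)\Big|\le\frac1{2u}\le\frac K2,$$
so the average of $\sin^2(\pi ku)$ over $k\in[K]$ is at least $\frac14$. Hence
$$\Pr[u_i\ge t]\le 4K\psi_i\le8\psi_i/t.$$
The final bound also holds trivially for $t>\frac12$.

If $\psi=0$, every $u_i$ vanishes and we are done. Otherwise put $T=16n\psi$. With probability at least $\frac12$, all the $u_i$ are below $T$. Integrating the tail bound gives
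$$\frac1n\sum_i\mathbb E\min(u_i,T)\le\psi+8\psi\ln(16n).$$
So some $\chi$ has $\frac1n\sum_iu_i\le2\psi(1+8\ln(16n))$, and Fact 2.3 finishes the proof. ∎

Two problems remain. The first is to close the gap between $\sqrt{\log d}$ and $\log d$.

The second is Question 1.2 for Sparsest Cut, which needs a different kind of example. Property (P) forces $|\mathbb Z^n/\Lambda|\ge b^n/2$, where $b=\lfloor w\rfloor$. Minkowski's theorem then supplies a nonzero vector of $\Lambda^*$ with $\ell_1$ norm at most $n/b$. The corresponding character cut crosses only an $O(1/b)$ fraction of the edges. Min-UnCut cannot use this vector, because it does not represent the required parities, but Sparsest Cut can. A positive answer for Sparsest Cut would prove Conjecture 1.1. By Corollary 5.3, a proof that starts from an arbitrary sparse cut must be able to produce characters outside its Fourier support.
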